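\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\FlDr}{FlDr}
\DeclareMathOperator{\val}{val}
\numberwithin{equation}{section}

\title{A short proof that partial tropical flags need not complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur exhibited a quotient of valuated matroids of ranks 2 and 4 on eight elements that does not factor through rank 3.
We prove his theorem without case analysis.
The quotient property comes from expanding a determinant, and the obstruction comes from basis exchange between minimizers.
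\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite set, let $\binom Er$ be its family of $r$-element subsets, and put $\overline\RR=\RR\cup\{\infty\}$.
Small sets are written without braces, as in $I\cup j$ or $abc$.
A finite list in $\overline\RR$ \emph{vanishes tropically} if its least value, finite or not, occurs at least twice.
Following Dress and Wenzel \cite{DW}, we call $\mu\colon\binom Er\to\overline\RR$ a \emph{valuated matroid} of rank $r$ if it takes a finite value and the list
\[
 \bigl(\mu(I\cup j)+\mu(J\setminus j)\bigr)_{j\in J\setminus I}
\]
vanishes tropically whenever $I\in\binom E{r-1}$ and $J\in\binom E{r+1}$.
Its \emph{underlying matroid} has as bases the sets on which $\mu$ is finite.
The valuations of the maximal minors of a rank $r$ matrix with $r$ rows over a valued field form a valuated matroid.
Those obtained in this way, up to adding a constant, are called \emph{realizable}.

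\medskip
Valuated matroids encode tropical linear spaces \cite{Speyer}, and the following relation encodes containment between them \cite[Theorem~4.3.1]{BEZ}.

\begin{defn}
For valuated matroids $f$ and $g$ on $E$ of ranks $r\le s$, we write $f\twoheadleftarrow g$ and call $f$ a \emph{valuated quotient} of $g$ when the list
\begin{equation}\label{eq:incidence}
 \bigl(f(I\cup j)+g(J\setminus j)\bigr)_{j\in J\setminus I}
\end{equation}
vanishes tropically for every $I\in\binom E{r-1}$ and $J\in\binom E{s+1}$.
These conditions are the \emph{tropical incidence relations}.
\end{defn}

Over a field, the gaps in a flag of subspaces can always be filled.
The purpose of this note is to simplify the proof that the tropical analogue is false.

\begin{maintheorem}[{Eur \cite{Eur}}]\label{thm:main}
An eight-element set carries realizable valuated matroids $p$ of rank $2$ and $q$ of rank $4$, both with uniform underlying matroid, for which $p\twoheadleftarrow q$ holds while $p\twoheadleftarrow h\twoheadleftarrow q$ fails for every valuated matroid $h$ of rank $3$.
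\end{maintheorem}

Thus some point of the flag Dressian $\FlDr(2,4;8)$ of \cite{BEZ} has no lift to $\FlDr(2,3,4;8)$.
The theorem settled a question of Wang \cite[(P3) and Section~6.2]{Wang}, who had completed every flag consisting of a point and a tropical linear space through it.
For the related problem for M-convex functions, see \cite[Section~5.1]{BLS}.

The pair $(p,q)$ used below is Eur's, as is the Vandermonde realization of $q$; our contribution is the verification.
In \cite{Eur}, the relation $p\twoheadleftarrow q$ is checked in three cases.
Then $h$ is excluded by sorting triples into three types, deriving an inequality for each type, and showing that the resulting system is inconsistent.
We replace the first step by a single identity, valid for all $I$ and $J$.
We replace the second by basis exchange, starting from one minimizer of $h$.
The exchanges rest on incidence relations of the kinds that Eur uses, but none of these relations has to be evaluated.

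\section{The eight-point configuration}

Let $K$ be a valued field with $\val 2=\val 3=0$ and an element $t$ of valuation $1$, for instance $\QQ(t)$.
Our ground set is
\[
 E=\{1\pm t,\ 2\pm t,\ 3\pm t,\ 4\pm t\}\subset K.
\]
Call $\{k+t,k-t\}$ the \emph{pair} with \emph{center} $k$.
For distinct $i,j\in E$, the value of $\val(j-i)$ is $1$ if $ij$ is a pair and $0$ if not.
The \emph{halves} of $E$ are $F_0=\{1\pm t,2\pm t\}$ and $F_1=\{3\pm t,4\pm t\}$.

Define $p$ by the matrix with columns $(1,\varepsilon+tj)^{\mathsf T}$ for $j\in F_\varepsilon$, $\varepsilon\in\{0,1\}$.
Define $q$ by the matrix with columns $(1,j,j^2,j^3)^{\mathsf T}$ for $j\in E$, whose maximal minors are the Vandermonde determinants $\Delta(S)$.
Writing $\mathbf 1_F$ for the indicator function of $F$, we have
\begin{align}
 p(ij)&=\val(j-i)+\mathbf 1_F(j),\quad\text{where $F$ is the half containing $i$},\label{eq:p}\\
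 q(S)&=\val\Delta(S)=\text{the number of pairs contained in $S$}.\label{eq:q}
\end{align}
So $p$ and $q$ are realizable, and their underlying matroids are uniform.

We use one standard fact, the exchange property for minimizers of a valuated quotient (compare \cite[Theorem~4.4.2]{BEZ}).

\begin{lem}\label{lem:exchange}
Suppose that $f\twoheadleftarrow g$, that $T$ minimizes $f$, and that $S$ minimizes $g$.
\begin{enumerate}
\item For each $i\in T\setminus S$ there is $j\in S\setminus T$ such that $(T\setminus i)\cup j$ minimizes $f$ and $(S\setminus j)\cup i$ minimizes $g$.
\item $S$ contains a minimizer of $f$, and $T$ is contained in a minimizer of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $I=T\setminus i$ and $J=S\cup i$ in \eqref{eq:incidence}.
The entry indexed by $i$ equals $\min f+\min g$, the least possible value, so another entry equals it too. This is (1).
Performing the exchange on $T$ alone, or on $S$ alone, shrinks $T\setminus S$, and repeating it gives (2).
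\end{proof}

For $F\subseteq E$, put $f^F(S)=f(S)-|S\cap F|$.
Passing from $(f,g)$ to $(f^F,g^F)$ lowers every entry of \eqref{eq:incidence} by the same amount $|I\cap F|+|J\cap F|$, so the lemma also applies to $(f^F,g^F)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $p\twoheadleftarrow q$.
Given $i\in E$, let $k,l$ be the two centers in its half, and set
\[
 \varphi(X)=(X-i)(X-k)(X-l).
\]
Then $\varphi(i)=0$, and $\val\varphi(j)=p(ij)$ for $j\in E\setminus i$ by \eqref{eq:p}.
Since $\varphi$ is a cubic, for any $J\in\binom E5$ the matrix with columns $(1,j,j^2,j^3,\varphi(j))^{\mathsf T}$, $j\in J$, is singular.
Expansion along its last row gives
\[
 \sum_{j\in J\setminus i}\pm\,\varphi(j)\,\Delta(J\setminus j)=0.
\]
The summands have valuations $p(ij)+q(J\setminus j)$, and in a sum equal to zero the least valuation occurs at least twice.
Hence $p\twoheadleftarrow q$.

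Now suppose that $p\twoheadleftarrow h\twoheadleftarrow q$ with $h$ of rank $3$.
Choose a triple $T$ minimizing $h$, and let $F$ be the half with $|T\cap F|\ge2$.
We will produce a minimizer of $h$ that contains a pair.

As $F$ is a union of two pairs, $|S\cap F|\le q(S)+2$ for all $S\in\binom E4$, with equality at $S=F$.
So $F$ minimizes $q^F$, and by Lemma~\ref{lem:exchange}(2) it contains a minimizer of $h^F$.
Like every triple in $F$, this minimizer has the form $aa'b$ with $aa'$ a pair.

Pick $c\in E\setminus F$.
By \eqref{eq:p}, we have $p^F(ij)=\val(j-i)-1$ for $i\in F$, and $p^F\geq 0$ on subsets of $E\setminus F$.
So $ac$ minimizes $p^F$ and $aa'$ does not.
When Lemma~\ref{lem:exchange}(1) exchanges $c\in ac$ with an element of $aa'b$, that element must therefore be $b$.
Thus $aa'c$ minimizes $h^F$, and
\[
 h(aa'c)-2=h^F(aa'c)\le h^F(T)\le h(T)-2.
\]

It follows that $aa'c$ minimizes $h$, so by Lemma~\ref{lem:exchange}(2) it lies in a minimizer of $q$.
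This is a contradiction, because by \eqref{eq:q} the minimizers of $q$ contain no pair.
\end{proof}

As in \cite{Eur}, nothing is required of $h$ except that it take a finite value and satisfy the incidence relations with $p$ and with $q$.

\begin{rem}[Larger ground sets]
The same proof gives Theorem~\ref{thm:main} on any number $n\ge8$ of elements.
Over $\QQ(t)$, take four clusters $\{k+mt: 1\le m\le n_k\}$, $k=1,\dots,4$, with $n_k\ge2$ and $\sum n_k=n$.
Let a pair be any two elements of one cluster, and group the clusters into halves as before.
The only change is that, as a minimizer of $q^F$, one uses two elements from each cluster of $F$ in place of $F$ itself.
\end{rem}

\subsection*{AI disclosure}
The proof and text of this note were produced by Claude, an AI system.
In \cite{Eur}, the discovery of the example is credited to ChatGPT-6 Astra.

\end{document}
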